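\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
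\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Crit}{Crit}

\title[Cohomological integrality for the $3$-torus]{A short proof of cohomological integrality for local systems on the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Kaubrys's cohomological integrality theorem for $\GL_n$-local systems on the $3$-torus. We find the local potential by a homogeneity argument, split the pushforward of the Donaldson--Thomas sheaf by hard Lefschetz, and identify the summands by induction on $n$ and a count of Jordan types. No earlier integrality theorem is used. We deduce integrality for $\SL_n$ and $\PGL_n$ for every $n$, and Langlands duality for prime $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group and $T^3$ the real $3$-torus. The stack $\Loc_G$ of $G$-local systems on $T^3$ is the quotient by conjugation of the scheme $R_G$ of commuting triples in $G$. It is the truncation of an oriented $(-1)$-shifted symplectic stack \cite{PTVV,NS}, so it carries a perverse sheaf $\varphi_G$, the \emph{Donaldson--Thomas (DT) sheaf} \cite{BBBJ}. Kaubrys \cite{Kau24} computed the pushforward of $\varphi_G$ to the character variety for $\GL_n$, for $\SL_n$, and for $\PGL_n$ with $n$ prime. Our aim is to give a short and direct proof of these results.

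\subsection{Cohomological integrality for \texorpdfstring{$\GL_n$}{GLn}}
Put $E=\Gm^3$, $\M_n=\Loc_{\GL_n}$ and $\varphi_n=\varphi_{\GL_n}$. The joint spectrum of a commuting triple defines a map $\pi_n\colon\M_n\to X_n=\mathrm{S}^nE$ to the symmetric power. Let $\Delta\colon E\to X_n$ be the small diagonal. Pushing external products forward along addition of cycles gives a symmetric monoidal structure $\boxdot$ on complexes on $\coprod_nX_n$. The main theorem of \cite{Kau24} is the following.

\begin{thm}[= Theorem \ref{thm:gl}]\label{thm:introgl}
There is an isomorphism in $\mathrm{D}^+_c(\coprod_{n\ge0}X_n)$
\[
\bigoplus_{n\ge0}\pi_{n*}\varphi_n\;\cong\;\Sym_{\boxdot}\Big(\bigoplus_{n\ge1}\BPS_n\otimes\HH^*(\B\Gm)[-1]\Big),
\]
where $\BPS_n:=\pH^1(\pi_{n*}\varphi_n)\cong\Delta_*\Q_E[3]$.
\end{thm}

The proof rests on four observations.
\begin{enumerate}
\item A double cover $T^3\to T^3$ doubles the symplectic form. In logarithmic coordinates at the trivial local system, this forces the potential to be trilinear, and then to be a multiple of $\tr(x[y,z])$.
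\item The hard Lefschetz property can be checked locally on $X_n$. So the local model is enough to split $\pi_{n*}\varphi_n$ globally into its perverse cohomology sheaves.
\item Away from $\Delta$ these perverse sheaves are known by induction on $n$. As $\Delta$ has codimension at least $3$ in every other stratum closure, the remainder is a direct summand supported on $\Delta$.
\item To measure this summand, we take local cohomology along the locus where $x$ is nilpotent. The answer is a sum over nilpotent orbits, which matches the sum over partitions in the symmetric algebra term by term.
\end{enumerate}

\subsection{The groups \texorpdfstring{$\SL_n$ and $\PGL_n$}{SLn and PGLn}}
Let $G$ be $\SL_n$ or $\PGL_n$, with maximal torus $H$. Let $\Loc^1_G$ be the component of the trivial local system and $\pi_G\colon\Loc^1_G\to X_G=H^3/S_n$ the semisimplification map. For a Levi subgroup $L$ with centre $Z(L)$ and relative Weyl group $W_L$, let $\theta\colon Z(L)^3\to X_G$ be the natural map.

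\begin{thm}[= Theorem \ref{thm:sl}]\label{thm:introsl}
For every $n$, and with $L$ running over the conjugacy classes of Levi subgroups of $G$,
\[
\pi_{G*}\varphi_G\cong\bigoplus_L\Big(\theta_*\Q_{Z(L)^3}[3\dim Z(L)]\otimes\HH^*(\B Z(L))[-\dim Z(L)]\Big)^{W_L}.
\]
\end{thm}

For $\PGL_n$ this removes the assumption in \cite{Kau24} that $n$ is prime.

\begin{thm}[= Corollary \ref{cor:langlands}]
If $n$ is prime, the graded vector spaces $\HH^*(\Loc_{\SL_n},\varphi_{\SL_n})$ and $\HH^*(\Loc_{\PGL_n},\varphi_{\PGL_n})$ are isomorphic.
\end{thm}

\subsection{Relation to earlier work}
The proof in \cite{Kau24} starts from the analogous theorem for commuting triples in $\mathfrak{gl}_n$. That theorem combines the integrality theorem of Davison--Meinhardt \cite{DM} with Davison's computation of the BPS sheaf \cite[Section 5]{Dav23}, which refines the motivic formula of \cite{BBS}. Kaubrys shows that a global exponential map preserves oriented d-critical structures, and uses it to transfer purity and supports to $\M_n$.

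There are now general integrality theorems for $(-1)$-shifted symplectic stacks \cite{BDIKP,HK}, built on the Hall induction of \cite{KPS}. There are also general comparisons between the BPS sheaves of loop stacks and of shifted cotangent stacks \cite{Kau25,Kin25}. Together with the computation of the additive BPS sheaf, these give a second route to Theorem \ref{thm:introgl}. The survey \cite{Dav26} announces work of Hennecart and Kinjo on Langlands duality for $T^3$ and further groups.

We use none of these integrality or comparison theorems, nor the additive case. We also need no Hall algebras and no mixed Hodge modules. In particular, the global exponential theorem and the purity statement, which are the tools of \cite{Kau24}, are neither used nor reproved. Our inputs are the construction of the DT sheaf and the standard facts listed in Section \ref{sec:prelim}.

Several ideas are borrowed. The reduction to Levi subgroups, the use of the centre and of isogenies, and the count of twisted components follow \cite{Kau24}. Approximation by framed moduli spaces comes from \cite{MR,DM}. Sorting commuting pairs by Jordan type goes back to Feit--Fine \cite{FF}, and pairs with one nilpotent member are familiar from \cite{SV,Dav23}. The homogeneity argument is modelled on the principle that a grading automorphism forces formality \cite{Sul}.

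\section{Preliminaries on vanishing cycles and DT sheaves}\label{sec:prelim}

Sheaves have $\Q$-coefficients and live in the analytic topology, and functors are derived. Our stacks are quotients $[Y/G]$ with $G$ connected. Pullback to $Y$ is then fully faithful on perverse sheaves, up to shift \cite[Proposition 4.2.5]{BBD}. On a smooth stack of dimension $d$, the complex $\Q[d]$ is perverse.

\subsection{Perverse sheaves and vanishing cycles}
Call $F\in\mathrm{D}^+_c$ \emph{split} if $F\cong\bigoplus_k\pH^k(F)[-k]$. Equivalently, for each $k$ there is a map $\pH^k(F)[-k]\to F$ inducing the identity on $\pH^k$. Hence a direct summand of a split complex is split, and $F$ is split if all its truncations ${}^p\tau_{\le k}F$ are.

A map $\eta\colon F\to F[2]$ has the \emph{Lefschetz property} if $\eta^k\colon\pH^{-k}(F)\to\pH^k(F)$ is an isomorphism for all $k\ge0$. We use three standard facts.

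\begin{enumerate}
\item[(S1)] The vanishing cycle functor $\phi_f=\Gamma_{\{\mathrm{Re}f\le0\}}(-)|_{f^{-1}(0)}$ is perverse $t$-exact. It commutes with smooth pullback, proper pushforward, and cup product with cohomology classes \cite{KS}.

\item[(S2)] Let $p\colon Y\to Z$ be a projective morphism of varieties with $Y$ smooth. The first Chern class of a relatively ample line bundle has the Lefschetz property on $p_*\Q_Y[\dim Y]$ \cite[Th\'eor\`eme 6.2.10]{BBD}. A bounded complex admitting a map with the Lefschetz property is split \cite{Del68,Del94}.

\item[(S3)] (Dimensional reduction.) Let $q\colon V\to Y$ be a vector bundle on a smooth variety, and $f\colon V\to\C$ a fibrewise linear function. Let $i\colon Z\to Y$ be the locus over which $f$ vanishes identically. There is a natural isomorphism $q_*\phi_f\Q_V\cong i_*i^!\Q_Y$. This is the Verdier dual of \cite[Theorem A.1]{Dav17}; see also \cite{Kin22}. Applying it to Borel constructions gives the equivariant version.
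\end{enumerate}

\subsection{D-critical loci and DT sheaves}
We recall the formal properties of the construction in \cite{Joy,BBJ,BBDJS,BBBJ}.

\begin{enumerate}
\item[(D1)] Suppose $Y$ is cut out in a smooth space $U$ by an ideal $I$. A d-critical structure $s$ on $Y$ is locally a class $f+I^2\in\mathcal{O}_U/I^2$ with $df\in I\Omega_U$. It pulls back by composition with maps of ambient spaces. Near each point there is a \emph{critical chart}, meaning a choice of $U$ and $f$ with $Y=\Crit f$. A d-critical structure on $[Y/G]$ is a $G$-invariant one on $Y$.

\item[(D2)] A $(-1)$-shifted symplectic form $\omega$ induces a d-critical structure $s$ on the classical truncation \cite[Theorem 3.18]{BBBJ}. This is compatible with \'etale maps and products, and $c\omega$ induces $cs$ for $c\in\C^*$. The canonical bundle $K$ of $s$ is the determinant of the derived cotangent complex, restricted to the reduced truncation.

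\item[(D3)] An orientation, that is, a square root of $K$, determines the DT sheaf $\varphi$; see \cite[Theorem 6.9]{BBDJS} and \cite[Theorem 4.8]{BBBJ}. The construction commutes with smooth pullback, up to shift. It is functorial in the orientation, and automorphisms of the orientation act by locally constant signs. On an algebraic or analytic critical chart, $\varphi$ is $\phi_f\Q_U[\dim U]$ tensored with a rank one local system.

\item[(D4)] A \emph{volume form} is a trivialisation $\vol$ of $K$. It defines an orientation, and constant multiples of $\vol$ define isomorphic orientations. If $Y$ is smooth, then $K=\omega_Y^{\otimes2}$. If in addition $\vol$ is the square of a section of $\omega_Y$, then $\varphi\cong\Q[\dim Y]$.

\item[(D5)] There is a Thom--Sebastiani isomorphism $\varphi_{Y_1\times\dots\times Y_l}\cong\varphi_{Y_1}\boxtimes\dots\boxtimes\varphi_{Y_l}$. It commutes with permutations of the factors up to locally constant signs; see \cite[Section 4]{KPS} and \cite{KKPS}. On product charts it is the classical isomorphism of \cite{Mas}, whose definition is symmetric in the factors.
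\end{enumerate}

\section{Stacks of local systems}

The tangent complex of the derived stack of $G$-local systems at $\rho$ is $\mathrm{C}^*(T^3,\mathrm{ad}\,\rho)[1]$. A nondegenerate invariant form on $\fg$ gives a $2$-shifted symplectic form $\omega_{\B G}$. The $(-1)$-shifted symplectic form is
\begin{equation}\label{eq:aksz}
\omega=\int_{[T^3]}\mathrm{ev}^*\omega_{\B G},
\end{equation}
see \cite[Theorem 2.5]{PTVV}. We use the trace form on $\mathfrak{gl}_n$ and its restrictions. As in \cite{Kau24}, the orientation is given by the volume form of \cite{NS}, which is the Reidemeister torsion of $\mathrm{ad}\,\rho$.

We will use two elementary facts. A nontrivial rank one local system on $T^3$ is acyclic. Also, commuting matrices can be made triangular simultaneously, so the closure of the conjugation orbit of a commuting triple contains a diagonal triple with the same joint spectrum.

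\subsection{The action of the centre}
The group $E$ acts on $\M_n$ by scaling the three matrices, and on $X_n$ by translation. For $G=\GL_n$ or $\SL_n$, write $r\colon\Loc_G\to\Loc_{\PGL_n}$ for the projection.

\begin{lem}\label{lem:centre}
We have $\varphi_{\SL_n}\cong r^*\varphi_{\PGL_n}$ and $\varphi_n\cong r^*\varphi_{\PGL_n}[2]$. The d-critical structure and the volume form of $\M_n$ are $E$-invariant, and $\varphi_n$ is $E$-equivariant.
\end{lem}

\begin{proof}
For a suitable form on $\mathrm{Lie}\,\Gm$, the isogenies $\SL_n\to\PGL_n$ and $\GL_n\to\PGL_n\times\Gm$ are isometries on Lie algebras. They therefore induce \'etale symplectic maps. These maps identify adjoint local systems, so they preserve volume forms.

The stack $\M_1=E\times\B\Gm$ is smooth of dimension $2$, so its d-critical structure is zero. Its volume form is translation invariant, as the adjoint local system is trivial. Thus $\varphi_1\cong\Q[2]$ by (D4). Now apply (D5), and note that $E$ acts only on the second factor of $\Loc_{\PGL_n}\times\M_1$.
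\end{proof}

\subsection{Reduction to Levi subgroups}
Let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a partition of $n$, and put
\[
L=\prod_i\GL_{\lambda_i},\qquad\M_L=\prod_i\M_{\lambda_i},\qquad X_L=\prod_iX_{\lambda_i}.
\]
The stabiliser $W_\lambda\subseteq S_l$ of $\lambda$ acts by permuting factors. Let $X_L^\circ\subseteq X_L$ be the open set of tuples of cycles with pairwise disjoint supports, and let $\M_L^\circ$ be its preimage. Direct sum and addition of cycles give a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\M_L^\circ\arrow[r,"\Sigma"]\arrow[d]&\M_n\arrow[d,"\pi_n"]\\
X_L^\circ\arrow[r,"\sigma"]&X_n.
\end{tikzcd}
\end{equation}

\begin{lem}\label{lem:square}
The square \eqref{eq:square} is cartesian, its horizontal maps are \'etale, and $\Sigma$ preserves d-critical structures.
\end{lem}

\begin{proof}
View $\M_n$ as the stack of length $n$ sheaves on $E$. A family of cycles or of sheaves supported on a disjoint union of open sets decomposes uniquely according to that union. This gives the first two claims.

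If $V_i$ and $V_j$ have disjoint spectra, then $\Hom(V_i,V_j)$ is an iterated extension of nontrivial rank one local systems, and so is acyclic. Hence $\Sigma$ is also \'etale as a map of derived stacks. It is symplectic by \eqref{eq:aksz}, so (D2) applies.
\end{proof}

Let $X_n^\lambda\subseteq X_n$ be the stratum of cycles $\sum_i\lambda_i[t_i]$ with the $t_i$ distinct. Then $X_n^\lambda=E^l_\circ/W_\lambda$, where $E^l_\circ\subseteq E^l$ is the set of tuples of distinct points. Let $\M_n^{\reg}$ be the preimage of the open stratum. By Lemma \ref{lem:square} it is smooth of dimension $2n$, with the $S_n$-Galois cover $\mathcal{T}=E^n_\circ\times\B\Gm^n$.

The line bundle $\omega_{\mathcal{T}}=\det\Omega_{E^n}\otimes\det\mathrm{Lie}(\Gm^n)$ has a translation invariant generator $\nu$. A permutation multiplies $\nu$ by $\mathrm{sgn}^3\cdot\mathrm{sgn}=1$, so $\nu$ descends to $\M_n^{\reg}$.

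\begin{lem}\label{lem:orientation}
On $\M_n^{\reg}$ the volume form is a constant multiple of $\nu^{\otimes2}$. In particular $\varphi_n|_{\M_n^{\reg}}\cong\Q[2n]$.
\end{lem}

\begin{proof}
The ratio $\vol/\nu^{\otimes2}$ is a unit on $E^n_\circ$. The complement of $E^n_\circ$ has codimension $3$, so the ratio extends to a unit on the torus $E^n$. It is therefore a constant times a character. This character is symmetric, and it is trivial on the diagonal copy of $E$ by Lemma \ref{lem:centre}. Hence it is trivial. The last claim follows from (D4).
\end{proof}

From now on we write $F_n=\pi_{n*}\varphi_n$.

\begin{prop}\label{prop:levi}
There is a $W_\lambda$-equivariant isomorphism $\sigma^*F_n\cong(F_{\lambda_1}\boxtimes\dots\boxtimes F_{\lambda_l})|_{X_L^\circ}$.
\end{prop}

\begin{proof}
The stack $\M_L^\circ$ has two volume forms: the product form, and the pullback along $\Sigma$. By Lemma \ref{lem:orientation}, their ratio is constant on the connected substack $\Sigma^{-1}(\M_n^{\reg})$. Every orbit has a diagonal triple in its closure, and every diagonal triple is a limit of triples with simple joint spectrum. So $\M_L^\circ$ is connected and the ratio is constant everywhere. By (D3)--(D5) we get an isomorphism
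\[
\alpha\colon\Sigma^*\varphi_n\longrightarrow(\varphi_{\lambda_1}\boxtimes\dots\boxtimes\varphi_{\lambda_l})|_{\M_L^\circ}
\]
which commutes with each element of $W_\lambda$ up to a constant sign.

We compute the sign on $\Sigma^{-1}(\M_n^{\reg})$. There the source is pulled back from the constant sheaf $\Q[2n]$ on $\M_n^{\reg}$. The target is an external product of constant sheaves in even degrees. Both are therefore $\Q[2n]$ with the trivial equivariant structure, and $\alpha$ is a scalar. So every sign is $+1$. The proposition follows by base change in \eqref{eq:square} and the K\"unneth formula.
\end{proof}

\subsection{The local model}
Let $\fg=\mathfrak{gl}_n$. Near the trivial triple we use the coordinates $(x,y,z)\mapsto(e^x,e^y,e^z)$ on $\GL_n^3$. Each of $x$ and $e^x-1$ is a power series in the other. So in these coordinates $R_{\GL_n}$ is cut out by the ideal $J$ generated by the entries of $[x,y]$, $[y,z]$ and $[z,x]$. This is the Jacobian ideal of $\tr(x[y,z])$.

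\begin{prop}\label{prop:cubic}
The germ at the origin of the d-critical structure $s$ on $R_{\GL_n}$ is
\[
c_n\tr(x[y,z])+J^2
\]
for some $c_n\in\C^*$.
\end{prop}

\begin{proof}
For $n=1$ both sides vanish, so let $n\ge2$. Write $s=f+J^2$ with $f$ a convergent power series.

The map $m\colon(A,B,C)\mapsto(A^2,B,C)$ is pullback of local systems along a double cover $T^3\to T^3$. This cover multiplies the fundamental class by $2$, so \eqref{eq:aksz} gives $m^*\omega\simeq2\omega$. The cover induces an isomorphism on $\HH^*(T^3,\C)$, so the derived map $m$ is \'etale near the trivial local system. By (D1) and (D2),
\[
f(2x,y,z)\equiv2f(x,y,z)\pmod{J^2}.
\]
The same holds in $y$ and in $z$.

Let $f_{ijk}$ be the component of $f$ of degrees $i,j,k$ in $x,y,z$. The ideal $J^2$ is homogeneous for this grading. Hence it contains $(2^i-2)f_{ijk}$, $(2^j-2)f_{ijk}$ and $(2^k-2)f_{ijk}$. So it contains every component except possibly $f_{111}$. By Krull's intersection theorem $f-f_{111}\in J^2$, and we may assume that $f$ is trilinear. Since $J^2$ contains no nonzero cubic, this representative is unique. It is therefore $\GL_n$-invariant.

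By (D1), the derivatives of $f$ in the entries of $x$ lie in $J$. They have degree $(0,1,1)$, so they are linear combinations of the entries of $[y,z]$. Thus $f=b(x,[y,z])$ for a bilinear form $b$ on $\mathfrak{gl}_n\times\mathfrak{sl}_n$. This form is invariant, because commutators span $\mathfrak{sl}_n$. By Schur's lemma, $f=c_n\tr(x[y,z])$ for some $c_n\in\C$.

Suppose $c_n=0$, and take a critical chart $(U,g)$ at the origin. Then $g$ lies in the square of its Jacobian ideal. After splitting off a nondegenerate quadratic form, we may assume that $g$ vanishes to order $d\ge3$. If $d$ is finite then $d\ge2(d-1)$, which is impossible. So $g=0$ and $R_{\GL_n}$ is smooth at the origin. This is false, since $J$ is nonzero and generated by quadrics.
\end{proof}

For a disc $D\subset\C$ centred at $0$, let $\fl_D$ be the set of elements of $\fl=\mathrm{Lie}\,L$ with all eigenvalues in $D$. Define $w=\sum_ic_{\lambda_i}\tr(x_i[y_i,z_i])$ on $\fl^3$.

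\begin{cor}\label{cor:local}
Let $\sum_i\lambda_i[t_i]$ be a point of $X_n^\lambda$. If $D$ is small enough, the map
\[
(x_i,y_i,z_i)_i\longmapsto\bigoplus_it_i\cdot(e^{x_i},e^{y_i},e^{z_i})
\]
identifies $[(\Crit w\cap\fl_D^3)/L]$ with $\pi_n^{-1}(U)$, for a neighbourhood $U\cong\prod_i\mathrm{S}^{\lambda_i}(D^3)$ of that point. Under this identification, $\varphi_n\cong\phi_w\Q[2\dim L]$.
\end{cor}

\begin{proof}
We first show that the map is an isomorphism of d-critical stacks. By Lemmas \ref{lem:centre} and \ref{lem:square}, it is enough to treat the point $n[1]$.

For small $D$, the exponential identifies $\fg_D$ with the set of matrices whose eigenvalues lie in $e^D$. By functional calculus, it and its inverse preserve commutativity. Consider the set of points of $\Crit w$ at which the map is a local isomorphism of d-critical loci. This set is open and $\GL_n$-invariant, and it contains $0$ by Proposition \ref{prop:cubic}. After shrinking $D$, it contains all diagonal triples with entries in $D$. It then contains $\Crit w\cap\fg_D^3$, since every orbit there has such a triple in its closure.

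Return to a general point. The atlas $\Crit w\cap\fl_D^3$ is star-shaped, so the rank one local system in (D3) is trivial on it. This gives the isomorphism of sheaves on the atlas, and it descends because $L$ is connected.
\end{proof}

\section{Cohomological integrality for \texorpdfstring{$\GL_n$}{GLn}}

For a partition $\lambda$ of $n$ with $l$ parts, define $\theta_\lambda\colon E^l\to X_n$ by $(t_i)\mapsto\sum_i\lambda_i[t_i]$. Put
\[
K_\lambda=\big(\theta_{\lambda*}\Q_{E^l}[2l]\otimes\Q[u_1,\dots,u_l]\big)^{W_\lambda},\qquad\deg u_i=2,
\]
where $W_\lambda$ permutes the $t_i$ and the $u_i$. The map $\theta_\lambda$ is finite, and over $X_n^\lambda$ it restricts to the covering $E^l_\circ\to X_n^\lambda$. So $K_\lambda$ is a sum of shifted intersection complexes of semisimple local systems on $X_n^\lambda$, in perverse degrees $l,l+2,\dots$.

\begin{thm}\label{thm:gl}
For every $n\ge1$ we have $F_n\cong\bigoplus_{\lambda\vdash n}K_\lambda$.
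\end{thm}

This is Theorem \ref{thm:introgl}. Indeed, only $\lambda=(n)$ contributes in perverse degree $1$, so $\BPS_n\cong\Delta_*\Q_E[3]$. The complex $\BPS_n\otimes\HH^*(\B\Gm)[-1]=K_{(n)}$ lies in even degrees, so no signs occur in the symmetric algebra. Its component on $X_n$ is $\bigoplus_\lambda K_\lambda$.

We prove Theorem \ref{thm:gl} by induction on $n$, in three steps.

\subsection{Step 1: Splitting by hard Lefschetz}

\begin{prop}\label{prop:split}
The complex $F_n$ is split.
\end{prop}

\begin{proof}
Let $\mathcal{V}$ be the tautological rank $n$ bundle on $\M_n$. For $N\ge n$, consider the total space of $\Hom(\C^N,\mathcal{V})$. Let $Q_N$ be the open substack where the $N$ vectors generate $\mathcal{V}$ under the three matrices. It is the Quot scheme of length $n$ quotients of $\mathcal{O}_E^{\oplus N}$. Write $q\colon Q_N\to\M_n$ for the projection, and put
\[
F_{n,N}=(\pi_nq)_*q^*\varphi_n.
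\]
This is a bounded complex.

The complement of $Q_N$ lies in the locus of linear maps of rank less than $n$. That locus is a fibre bundle over $\M_n$ with fibres of codimension $N-n+1$. So the local cohomology of the pullback of $\varphi_n$ along the complement of $Q_N$ lies in degrees at least $2N-C$, with $C$ independent of $N$. Hence, for fixed $k$ and large $N$, the map $F_n\to F_{n,N}$ is an isomorphism on ${}^p\tau_{\le k}$. It is therefore enough to split $F_{n,N}$.

By (S2), it suffices to show that $\eta=c_1(\det\mathcal{V})$ has the Lefschetz property on $F_{n,N}[nN]$. This property is local on $X_n$, so we may work over an open set $U$ as in Corollary \ref{cor:local}. Let
\[
\widetilde Q=\Big\{(x_i,y_i,z_i,v_i)_i\in\fl^3\times\prod_i\Hom(\C^N,\C^{\lambda_i})\ \Big|\ \text{each $v_i$ generates $\C^{\lambda_i}$ under $x_i,y_i,z_i$}\Big\}\Big/L.
\]
Here the matrices need not commute. This is the GIT quotient for the determinant character \cite{King}, and the action is free. So $\widetilde Q$ is smooth of dimension $2\dim L+nN$, the map $p\colon\widetilde Q\to\fl^3\git L$ is projective, and $\det\mathcal{V}$ is $p$-ample.

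A direct sum of modules with disjoint supports is generated by given vectors exactly when each summand is generated by their projections. Hence $Q_N|_U$ is the critical locus of $w$ on the open part of $\widetilde Q$ where all eigenvalues lie in $D$. The function $w$ descends to $\fl^3\git L$, and $U$ is closed in the corresponding open part of $\fl^3\git L$. On that open part, Corollary \ref{cor:local} and (S1) give
\[
F_{n,N}[nN]\cong p_*\phi_w\Q[\dim\widetilde Q]\cong\phi_w\,p_*\Q[\dim\widetilde Q],
\]
compatibly with $\eta$. By (S2), $\eta$ has the Lefschetz property on $p_*\Q[\dim\widetilde Q]$. The $t$-exact functor $\phi_w$ preserves this property.
\end{proof}

\subsection{Step 2: Reduction to the small diagonal}

\begin{prop}\label{prop:diagonal}
Assume Theorem \ref{thm:gl} in ranks less than $n$. Then there is a graded vector space $V$ such that
\begin{equation}\label{eq:almost}
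F_n\cong\bigoplus_{\lambda\ne(n)}K_\lambda\ \oplus\ \big(\Delta_*\Q_E[2]\otimes V\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $k$. Put $P=\pH^k(F_n)$ and $P'=\bigoplus_{\lambda\ne(n)}\pH^k(K_\lambda)$, and let $j$ be the inclusion of the complement of the small diagonal.

We first show that $j^*P\cong j^*P'$. Let $\lambda\ne(n)$, and fix one isomorphism as in Theorem \ref{thm:gl} for each smaller rank. Proposition \ref{prop:levi} gives a $W_\lambda$-equivariant isomorphism on $X_L^\circ$
\begin{equation}\label{eq:induction}
\sigma^*F_n\cong\bigoplus_{\mu_1\vdash\lambda_1,\dots,\mu_l\vdash\lambda_l}K_{\mu_1}\boxtimes\dots\boxtimes K_{\mu_l}.
\end{equation}
Each summand is a sum of shifted intersection complexes of local systems on $X_L^\circ\cap\prod_iX_{\lambda_i}^{\mu_i}$. This set is open and closed in the preimage of a stratum of $X_n$. As $\lambda$ varies, the \'etale maps $\sigma$ cover the complement of the small diagonal. So $j^*P$ is locally a direct sum of intersection complexes of local systems on strata.

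There are no nonzero maps between intersection complexes attached to different strata. The local decompositions are therefore unique, and they glue to
\[
j^*P\cong\bigoplus_{\lambda\ne(n)}j^*\mathrm{IC}(X_n^\lambda,\mathcal{L}_\lambda).
\]
To find $\mathcal{L}_\lambda$, use \eqref{eq:induction} for the same $\lambda$. The preimage $\sigma^{-1}(X_n^\lambda)$ is the $W_\lambda$-Galois cover $E^l_\circ$. The only summand attached to it is
\[
K_{(\lambda_1)}\boxtimes\dots\boxtimes K_{(\lambda_l)}=\Q_{E^l}[2l]\otimes\Q[u_1,\dots,u_l],
\]
with the permutation action. By Galois descent, $\mathcal{L}_\lambda$ is the local system that defines $\pH^k(K_\lambda)$. Thus $j^*P\cong j^*P'$.

Next we extend across the diagonal. The sheaf $P'$ is a sum of direct summands of sheaves $\theta_{\lambda*}\Q[3l]$ with $l\ge2$. The preimage of the small diagonal under $\theta_\lambda$ is the diagonal $E\subset E^l$. Hence
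\[
\Delta^*\theta_{\lambda*}\Q[3l]=\Q_E[3l],\qquad\Delta^!\theta_{\lambda*}\Q[3l]=\Q_E[6-3l].
\]
So $\Delta^*P'$ lies in perverse degrees $\le-3$, and $\Delta^!P'$ lies in perverse degrees $\ge3$. The two localisation triangles give
\[
\pH^0(j_!j^*P')\cong P'\cong\pH^0(j_*j^*P').
\]
The isomorphism $j^*P\cong j^*P'$ now yields, by adjunction, maps $P'\to P\to P'$ whose composite is the identity. Therefore $P\cong P'\oplus\Delta_*M^k$ for a perverse sheaf $M^k$ on $E$.

By Proposition \ref{prop:split},
\[
F_n\cong\bigoplus_{\lambda\ne(n)}K_\lambda\oplus\bigoplus_k\Delta_*M^k[-k].
\]
The complex $F_n$ is $E$-equivariant by Lemma \ref{lem:centre}, and $E$ acts simply transitively on the small diagonal. So $\Delta^*F_n$ has constant cohomology sheaves, and so do its summands $M^k[-k]$. Hence each $M^k$ is a sum of copies of $\Q_E[3]$.
\end{proof}

\subsection{Step 3: Counting nilpotent orbits}
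Let $U\cong\mathrm{S}^n(D^3)$ be the neighbourhood of $n[1]$ given by Corollary \ref{cor:local}, and let $Y=\mathrm{S}^n(\{0\}\times D^2)\subset U$. For a complex $F$ on $X_n$, put
\[
h(F)=\HH^*_Y(U,F),
\]
the cohomology of $U$ with supports in $Y$. Write $A_\lambda=\Q[u_1,\dots,u_l]^{W_\lambda}$.

The preimage of $Y$ under $\theta_\lambda$ is a polydisc of codimension $l$ in $D^{3l}$, and its Thom class is $W_\lambda$-invariant. Therefore
\begin{equation}\label{eq:hK}
h(K_\lambda)\cong A_\lambda,\qquad h(\Delta_*\Q_E[2]\otimes V)\cong V.
\end{equation}

\begin{prop}\label{prop:count}
We have $h(F_n)\cong\bigoplus_{\lambda\vdash n}A_\lambda$ as graded vector spaces.
\end{prop}

\begin{proof}
Let $G=\GL_n$, and let $\mathcal{N}\subset\fg$ be the nilpotent cone. By Corollary \ref{cor:local}, $h(F_n)$ is the $G$-equivariant cohomology of $\phi_w\Q[2n^2]$ on $\fg_D^3$, with supports in the locus $x\in\mathcal{N}$. Both the sheaf and this locus are conic for scaling by $\mathbb{R}_{>0}$. Each scaling orbit meets $\fg_D^3$ in a nonempty contractible set. So we may replace $\fg_D^3$ by $\fg^3$ \cite[Corollary 3.7.3]{KS}.

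The function $w=c_n\tr(z[x,y])$ is linear in $z$, and it vanishes identically in $z$ exactly when $[x,y]=0$. By (S3),
\[
h(F_n)\cong\HH^{*+2n^2}_{G,\Lambda}(\fg^2,\Q),\qquad\Lambda=\{(x,y)\in\mathcal{N}\times\fg\mid[x,y]=0\}.
\]
Stratify $\Lambda$ by the Jordan type $\lambda$ of $x$. The stratum $\Lambda_\lambda$ is a vector bundle over the orbit $G/G_x$, with fibre $\mathrm{Lie}\,G_x$. It is thus smooth of codimension $n^2$ in $\fg^2$. By the Thom isomorphism, its contribution is $\HH^*_G(\Lambda_\lambda)=\HH^*(\B G_x)$.

The group $G_x$ is an extension of $\prod_j\GL_{m_j}$ by a unipotent group, where $m_j$ is the number of parts of $\lambda$ equal to $j$. Since $W_\lambda=\prod_jS_{m_j}$, we get $\HH^*(\B G_x)\cong A_\lambda$. All these contributions lie in even degrees. So the long exact sequences of the stratification break into short exact sequences, and the contributions add up.
\end{proof}

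\begin{proof}[Proof of Theorem \ref{thm:gl}]
By induction we have \eqref{eq:almost}; for $n=1$ the hypothesis of Proposition \ref{prop:diagonal} is empty. Apply $h$, and use \eqref{eq:hK} and Proposition \ref{prop:count}:
\[
\bigoplus_{\lambda\vdash n}A_\lambda\cong\bigoplus_{\lambda\ne(n)}A_\lambda\oplus V.
\]
Each degree is finite dimensional, so $V\cong A_{(n)}=\Q[u]$. The last summand of \eqref{eq:almost} is therefore $K_{(n)}$.
\end{proof}

\section{Integrality for \texorpdfstring{$\SL_n$ and $\PGL_n$}{SLn and PGLn}, and Langlands duality}

\subsection{Proof of integrality for \texorpdfstring{$\SL_n$ and $\PGL_n$}{SLn and PGLn}}
The stacks $\M_n$ and $\Loc_{\SL_n}$ are connected, since every orbit closure contains a diagonal triple. Given a commuting triple in $\PGL_n$, the commutators of its lifts to $\GL_n$ define a locally constant invariant
\[
\zeta\in\Hom(\textstyle\bigwedge^2\Z^3,\mu_n).
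\]
The locus $\zeta=1$ is the image of $\M_n$, so it equals $\Loc^1_{\PGL_n}$.

For $G=\GL_n$, $\SL_n$ and $\PGL_n$, the conjugacy classes of Levi subgroups are indexed by the partitions $\lambda$ of $n$. The relative Weyl group is $W_\lambda$. The centres $Z_\lambda^G$ are, respectively,
\[
\Gm^l,\qquad\Big\{a\in\Gm^l\ \Big|\ \prod_ia_i^{\lambda_i}=1\Big\},\qquad\Gm^l/\Gm.
\]
Put $F_G=\pi_{G*}(\varphi_G|_{\Loc^1_G})$ and
\[
K^G=\bigoplus_{\lambda\vdash n}\Big(\theta_*\Q_{(Z_\lambda^G)^3}\otimes\HH^*(\B Z_\lambda^G)\Big)^{W_\lambda}[2\dim Z_\lambda^G].
\]
The maps $\theta$ are finite with smooth source, so $K^G$ is split with semisimple perverse cohomology. Theorem \ref{thm:gl} says that $F_n\cong K^{\GL_n}$.

\begin{lem}\label{lem:cancel}
Let $V$ be a nonnegatively graded vector space, finite dimensional in each degree, with $V^0=\Q$. If $F\otimes V\cong K^G\otimes V$, then $F\cong K^G$.
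\end{lem}

\begin{proof}
The complex $F$ is a summand of $K^G\otimes V$, so it is split with semisimple perverse cohomology. For each simple perverse sheaf, record its multiplicities in $F$ and in $K^G$ as two Laurent series. These agree after multiplication by the Poincar\'e series of $V$, which is invertible.
\end{proof}

\begin{thm}\label{thm:sl}
For $G=\SL_n$ or $\PGL_n$ and every $n$, we have $F_G\cong K^G$.
\end{thm}

\begin{proof}
Let $G=\SL_n$. The multiplication map $X_{\SL_n}\times E\to X_n$ is the pullback of the $n$th power map of $E$ along $\det\colon X_n\to E$. So it is \'etale, and the pullback of $\M_n$ along it is $[R_{\SL_n}/\GL_n]\times E$. The stack $\Loc_{\SL_n}\times\B\Gm\times E$ is a $\mu_n$-gerbe over this pullback, and passing to the gerbe does not change pushforwards with $\Q$-coefficients. On the gerbe, $\varphi_n$ becomes $\varphi_{\SL_n}\boxtimes\Q[2]$ by Lemma \ref{lem:centre}. Restricting to $X_{\SL_n}\times\{1\}$, we obtain
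\[
F_n|_{X_{\SL_n}}\cong F_{\SL_n}\otimes\HH^*(\B\Gm)[2].
\]
On the other side, $\theta_\lambda^{-1}(X_{\SL_n})=(Z_\lambda^{\SL_n})^3$. The multiplication map $Z_\lambda^{\SL_n}\times\Gm\to\Gm^l$ is $W_\lambda$-equivariant and surjective with finite kernel. Proper base change then gives
\[
K^{\GL_n}|_{X_{\SL_n}}\cong K^{\SL_n}\otimes\HH^*(\B\Gm)[2].
\]
Now apply Theorem \ref{thm:gl} and Lemma \ref{lem:cancel}.

Let $G=\PGL_n$, and let $\bar r\colon X_n\to X_{\PGL_n}$ be the projection. The map $r\colon\M_n\to\Loc^1_{\PGL_n}$ is a fibre bundle with fibre $\M_1=E\times\B\Gm$. On each fibre, $\det\colon\M_n\to\M_1$ is a translate of the $n$th power map, so it is an isomorphism on rational cohomology. The Leray--Hirsch theorem and Lemma \ref{lem:centre} give
\[
\bar r_*F_n\cong F_{\PGL_n}\otimes\HH^*(\M_1)[2].
\]
The same argument applies to the bundle $\Loc_{\Gm^l}\to\Loc_{\Gm^l/\Gm}$ with constant coefficients. It is $W_\lambda$-equivariant, because the character $\prod_ia_i^{\lambda_i}$ is $W_\lambda$-invariant. As $\Loc_Z=Z^3\times\B Z$ for a torus $Z$, this gives
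\[
\bar r_*K^{\GL_n}\cong K^{\PGL_n}\otimes\HH^*(\M_1)[2].
\]
Apply Theorem \ref{thm:gl} and Lemma \ref{lem:cancel} again.
\end{proof}

\subsection{Proof of Langlands duality}

\begin{cor}\label{cor:langlands}
If $n$ is prime, then $\HH^*(\Loc_{\SL_n},\varphi_{\SL_n})\cong\HH^*(\Loc_{\PGL_n},\varphi_{\PGL_n})$ as graded vector spaces.
\end{cor}

\begin{proof}
By Theorem \ref{thm:sl},
\[
\HH^*(\Loc_G^1,\varphi_G)\cong\bigoplus_{\lambda\vdash n}\HH^*\big((Z_\lambda^G)^3\times\B Z_\lambda^G\big)^{W_\lambda}[2\dim Z_\lambda^G].
\]
If $\lambda\ne(n)$, the parts of $\lambda$ have greatest common divisor $1$, so $Z_\lambda^{\SL_n}$ is connected. Then $Z_\lambda^{\SL_n}\to Z_\lambda^{\PGL_n}$ is a $W_\lambda$-equivariant isogeny of tori, and the two $\lambda$-terms agree. The term $\lambda=(n)$ is $\Q^{n^3}$ for $\SL_n$ and $\Q$ for $\PGL_n$, both in degree $0$. It remains to show that each of the $n^3-1$ loci with $\zeta\ne1$ contributes $\Q$ in degree $0$.

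Fix $\zeta\ne1$. After a change of basis of $\Z^3$, the lifts $A,B,C$ satisfy $AB=\xi BA$ for a primitive $n$th root of unity $\xi$, and $C$ commutes with both. Then $A$ has $n$ distinct eigenvalues and $B$ permutes its eigenlines cyclically. Up to scalars and conjugation, $A$ is $\mathrm{diag}(1,\xi,\dots,\xi^{n-1})$, $B$ is the cyclic shift, and $C=1$. So the locus has exactly one point.

The matrices $A^iB^j$ with $(i,j)\not\equiv(0,0)$ modulo $n$ form a basis of $\mathfrak{pgl}_n$. The group $\Z^3$ acts on each of them by a nontrivial character. Hence the tangent complex is acyclic, and the locus is $\B\Gamma$ for a finite group $\Gamma$. Its canonical bundle is trivial and its volume form is a constant. By (D4) its DT sheaf is $\Q$, whose cohomology is $\Q$ in degree $0$.
\end{proof}

\begin{thebibliography}{BDIKP25}

\bibitem[BBS13]{BBS} K. Behrend, J. Bryan and B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013).

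\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BBBJ15]{BBBJ} O. Ben-Bassat, C. Brav, V. Bussi and D. Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015).

\bibitem[BBDJS15]{BBDJS} C. Brav, V. Bussi, D. Dupont, D. Joyce and B. Szendr\H{o}i, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. 11 (2015).

\bibitem[BBJ19]{BBJ} C. Brav, V. Bussi and D. Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019).

\bibitem[BDIKP25]{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo and T. P\u{a}durariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem[Dav17]{Dav17} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).

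\bibitem[Dav23]{Dav23} B. Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. 804 (2023).

\bibitem[Dav26]{Dav26} B. Davison, \emph{BPS cohomology in geometry and representation theory}, arXiv:2601.08004.

\bibitem[DM20]{DM} B. Davison and S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).

\bibitem[Del68]{Del68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).

\bibitem[Del94]{Del94} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem[FF60]{FF} W. Feit and N. J. Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. 27 (1960).

\bibitem[HK25]{HK} L. Hennecart and T. Kinjo, \emph{The BPS decomposition theorem}, arXiv:2509.21298.

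\bibitem[Joy15]{Joy} D. Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015).

\bibitem[KS90]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Kau24]{Kau24} \v{S}. Kaubrys, \emph{Cohomological Donaldson--Thomas theory for local systems on the $3$-torus}, arXiv:2409.16013.

\bibitem[Kau25]{Kau25} \v{S}. Kaubrys, \emph{Exponential map in DT theory}, arXiv:2511.16261.

\bibitem[KKPS25]{KKPS} A. A. Khan, T. Kinjo, H. Park and P. Safronov, \emph{Perverse pullbacks}, arXiv:2510.16563.

\bibitem[Kin94]{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Q. J. Math. 45 (1994).

\bibitem[Kin22]{Kin22} T. Kinjo, \emph{Dimensional reduction in cohomological Donaldson--Thomas theory}, Compos. Math. 158 (2022).

\bibitem[Kin25]{Kin25} T. Kinjo, \emph{Multiplicative dimensional reduction}, arXiv:2511.16342.

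\bibitem[KPS24]{KPS} T. Kinjo, H. Park and P. Safronov, \emph{Cohomological Hall algebras for $3$-Calabi--Yau categories}, arXiv:2406.12838.

\bibitem[Mas01]{Mas} D. B. Massey, \emph{The Sebastiani--Thom isomorphism in the derived category}, Compos. Math. 125 (2001).

\bibitem[MR19]{MR} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).

\bibitem[NS23]{NS} F. Naef and P. Safronov, \emph{Torsion volume forms}, arXiv:2308.08369.

\bibitem[PTVV13]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem[SV20]{SV} O. Schiffmann and E. Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, J. Reine Angew. Math. 760 (2020).

\bibitem[Sul77]{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

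\end{thebibliography}

\end{document}
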